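\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\NBG}{\mathsf{NBG}}
\newcommand{\Sat}{\mathsf{S}}

\title{Determinacy Separations by Diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hachtman's theorem that clopen determinacy for proper class games does not imply open determinacy. The classes of our model are those defined by total formulas in Kripke's least fixed point for self-referential truth. A formula that calls itself solves every clopen game, while a winning strategy in one definable open game would allow us to diagonalize out of the model. The proof uses no fine structure, forcing or illfounded models, and applies equally in third and higher order arithmetic. We also recover Sato's separation by consistency strength over $\NBG$, and the separation in Hachtman's models $L_\theta$.
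\end{abstract}

\maketitle

\section{Introduction}

A game with no infinite plays is solved by recursion: working back from the terminal positions, one labels every position as won or lost. When infinite plays are allowed, this procedure may leave positions unlabelled, and one can ask whether open determinacy is therefore stronger than clopen determinacy. For games on $\om$ it is not, since Steel \cite{St} showed both principles equivalent to $\mathsf{ATR}_0$. For games on the reals it is, as Schweber \cite{Sch} proved by forcing and Hachtman \cite{Ha3} proved again using $L$.

Gitman and Hamkins \cite{GH} raised the question for proper class games in von Neumann--Bernays--G\"odel set theory, $\NBG$. Hachtman \cite{Ha} answered it by constructing, from a wellfounded model of $\ZF^-$ with an inaccessible cardinal, a model of $\NBG$ with clopen but not open determinacy. His model comes from a minimal level $L_\theta$ that ranks its wellfounded trees. In his undetermined game one player builds a directed system of levels of $L$, and the main work is to show that its limit is wellfounded and equal to $L_\theta$. Sato \cite{Sa} later separated the two principles in consistency strength, by introducing an axiom of inductive dichotomy and relating it to other axioms of inductive definition.

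Here we prove Hachtman's theorem, under the same hypothesis, by a diagonal argument (Theorem~\ref{thm:NBG}). We allow formulas to refer to themselves, and take as classes the extensions of those formulas whose instances all receive a truth value. The labelling of a clopen game is defined by such a formula. On the other hand, there is an open game in which the closed player must give a verdict on every sentence, whether it has a truth value or not. A winning strategy for her enumerates all our classes, and so cannot be one of them. The same lemmas give the separations in higher order arithmetic, and Sato's theorem for $\NBG$.

The ingredients are classical. The truth definition is Kripke's \cite{Kr}, who noted the connection between total formulas and the hyperelementary sets of \cite{Mo}; we present it in the style of Dung's grounded semantics \cite{Du}. Games for Kripke's truth appear in work of Martin \cite{Ma} and Welch \cite{We}. Reading a truth predicate off a strategy is the method of the truth-telling game of \cite{GH}, and the last step is the diagonal argument behind Tarski's theorem and Kleene's inseparable sets. Schweber \cite{Sch} already pointed out that clopen determinacy fails in the hyperarithmetic sets only because of illfounded trees that appear wellfounded, and that this obstacle vanishes at higher types. What we offer is the combination of these ideas into a short proof; the separation theorems themselves are not new. We know \cite{Sa} only from its abstract and the report in \cite{HW}, and so cannot rule out some overlap with its arguments.

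The final section, on which nothing else depends, shows that our game is also undetermined in Hachtman's $L_\theta$. We do not discuss his separate results on Borel determinacy. For the main theorem, the reader needs only the coding of syntax in set theory and the fact that an inaccessible cardinal remains inaccessible in $L$.

\section{Background and definitions}\label{sec:def}

In this section and the next we work in $\ZF^-$, that is, $\ZF$ without Power Set. Fix a structure $\M=(M,{\in},{<},\dots)$, where $M$ is a transitive set satisfying $\ZF^-$, the relation $<$ wellorders $M$, and the dots stand for finitely many further relations. Relations and functions on $M$ are regarded as subsets of $M$.

\subsection{Games on trees}

A \emph{tree on $X$} is a nonempty set $T\subseteq X^{<\om}$ closed under initial segments. It is \emph{wellfounded} if it has no infinite branch. In the game on $T$, the players Open and Closed take turns extending the current position by one step within $T$, with Open moving first from the empty sequence. A player who cannot move loses, and Closed wins every infinite play.

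A \emph{strategy} is a partial function from positions to moves. It is \emph{winning} for a player if it supplies a legal move at each position consistent with it where that player is to move and, in the case of Open, no infinite branch is consistent with it. \emph{Open determinacy} for games on $X$ says that on every tree on $X$ one of the players has a winning strategy. \emph{Clopen determinacy} says this for wellfounded trees. These are the principles of \cite{Ha}, where strategies are presented, equivalently, as subtrees.

\subsection{Classes named by total formulas}

Enlarge the language of $\M$ by a constant for each element of $M$ and a binary relation symbol $\Sat$. Formulas are built with $\neg$, $\wedge$, $\forall$, and are coded as elements of $M$ in the usual way, so that the syntactic operations are definable over $\M$.

A \emph{code} is a formula $e$ with no free variables other than $x$ and $y$. For $a\in M$, let $e[a]$ be the sentence obtained from $e$ by substituting the constant for $a$ in place of $x$, and the constant for $e$ itself in place of $y$. We read $\Sat(e,a)$ as ``$e[a]$ is true''. Thus $y$ is the name by which a code refers to itself.

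Each sentence has a set of \emph{objections}, as follows.
\[
\begin{array}{l|l}
\text{Sentence} & \text{Objections}\\ \hline
\neg\varphi & \varphi\\
\varphi\wedge\psi & \neg\varphi\text{ and }\neg\psi\\
\forall u\,\varphi(u) & \neg\varphi(a)\text{, for each }a\in M\\
\Sat(e,a)\text{, where $e$ is a code} & \neg e[a]\\
\text{atomic, without $\Sat$, and holding in }\M & \text{none}\\
\text{any other atomic sentence} & \emptyset=\emptyset
\end{array}
\]
Only atomic facts about $\M$ are consulted, so the objection relation is definable over $\M$ without parameters.

\begin{Definition}
A \emph{valuation} is a pair of disjoint sets of sentences, whose members are called \emph{true} and \emph{false} respectively, such that:
\begin{itemize}
\item[(V1)] a sentence all of whose objections are false is true;
\item[(V2)] a sentence with a true objection is false.
\end{itemize}
\end{Definition}

A sentence may be neither true nor false. The following rules hold in every valuation.
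\begin{itemize}
\item If $\varphi$ is true then $\neg\varphi$ is false, and if $\varphi$ is false then $\neg\varphi$ is true.
\item A conjunction or universal sentence is true if all its conjuncts or instances are true, and false if one of them is false.
\item If $e[a]$ is true, or false, then so is $\Sat(e,a)$.
\item A sentence without $\Sat$ is true if it holds in $\M$, and false otherwise.
\end{itemize}
The first three are read off the table, and the fourth follows by induction on the sentence.

\begin{Lemma}\label{lem:least}
There is a least valuation: one contained, coordinatewise, in every valuation.
\end{Lemma}

\begin{proof}
Call a pair of sets of sentences, not necessarily disjoint, \emph{closed} if it obeys (V1) and (V2). The coordinatewise intersection $(A,B)$ of all closed pairs exists by Separation, and is closed. Every objection to a member of $A$ lies in $B$, and every member of $B$ has an objection in $A$, since deleting a counterexample would leave a smaller closed pair. These two statements say that the pair of complements $(B^c,A^c)$ is closed. Hence $A\subseteq B^c$.
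\end{proof}

\begin{Definition}
Given a valuation $v$, a code $e$ is \emph{total} if $e[a]$ is true or false for each $a\in M$. It then \emph{names} the set $\{a\in M\mid e[a]\text{ is true}\}$. Let $\C_v$ be the family of sets named by total codes. When $v$ is the least valuation, we write $\C$ for $\C_v$.
\end{Definition}

\begin{Lemma}\label{lem:comp}
If $X_1,\dots,X_n\in\C_v$, then every subset of $M$ definable with parameters over $(\M,X_1,\dots,X_n)$ belongs to $\C_v$.
\end{Lemma}

\begin{proof}
Let $e_i$ name $X_i$. Write the defining formula $\Phi(x)$ without the variable $y$, and replace each $X_i(u)$ in it by $\Sat(e_i,u)$. By the rules and induction on subformulas, each instance of the new formula is true when the corresponding instance of $\Phi$ holds, and false when it fails. So the new formula is a total code naming the given set.
\end{proof}

\section{The determinacy separation in $\C$}\label{sec:sep}

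\begin{Theorem}\label{thm:clopen}
Let $v$ be a valuation and $T\in\C_v$ a wellfounded tree on $M$. Then one of the players has a winning strategy on $T$ that belongs to $\C_v$.
\end{Theorem}

We simply write down the recursive definition of ``losing position'' and check that it is total.

\begin{proof}
Let $t$ name $T$, and let $E(x,u)$ be a formula without $\Sat$ saying that $u$ is a one-step extension of the finite sequence $x$. Let $\ell$ be the code
\[
\Sat(t,x)\wedge\forall u\,\neg\bigl(E(x,u)\wedge\Sat(y,u)\bigr).
\]
Then $\ell[s]$ is the sentence $\Sat(t,s)\wedge\forall u\,\neg(E(s,u)\wedge\Sat(\ell,u))$, and the rules give:
\begin{enumerate}
\item if $s\notin T$, then $\ell[s]$ is false;
\item if $\ell[u]$ is true for some one-step extension $u$ of $s$, then $\ell[s]$ is false;
\item if $s\in T$ and $\ell[u]$ is false for all such $u$, then $\ell[s]$ is true.
\end{enumerate}
So if $\ell[s]$ is neither true nor false, then $s\in T$, and $s$ has a one-step extension $u$ for which $\ell[u]$ is neither true nor false. Repeatedly taking the $<$-least such extension would produce an infinite branch through $T$. Hence $\ell$ is total. It names a set $\Lambda\subseteq T$, and a position of $T$ lies in $\Lambda$ exactly when none of its one-step extensions does.

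Consider the strategy which, from a position in $T\setminus\Lambda$, makes the $<$-least move into $\Lambda$. It belongs to $\C_v$ by Lemma~\ref{lem:comp}. Give it to Open if the empty position is outside $\Lambda$, and to Closed otherwise. Every legal move from $\Lambda$ leads to $T\setminus\Lambda$, so that player always has a move. Since all plays are finite, the strategy is winning.
\end{proof}

\begin{Theorem}\label{thm:open}
There is a tree $G$ on $M$, definable over $\M$ without parameters, on which Closed has a winning strategy, but none belonging to $\C$.
\end{Theorem}

\begin{proof}
Open names a sentence, Closed asserts either it or its negation, and thereafter each player must object to what the other has just said. Formally, $G$ consists of the finite initial segments of plays
\[
\begin{array}{l|cccccc}
\text{Open} & \varphi & & \psi_1 & & \psi_3 & \dots\\ \hline
\text{Closed} & & \psi_0 & & \psi_2 & & \dots
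\end{array}
\]
where $\varphi$ is a sentence, $\psi_0\in\{\varphi,\neg\varphi\}$, and $\psi_{n+1}$ is an objection to $\psi_n$. We show that valuations and winning strategies for Closed can be defined from one another, and then diagonalize.

\begin{Lemma}\label{lem:wins}
Given any valuation, Closed wins on $G$ by always playing the $<$-least legal move that is not false.
\end{Lemma}

\begin{proof}
She can begin, since if $\varphi$ is false then $\neg\varphi$ is true, and so not false. Suppose her last move $\psi_n$ is not false. Open's reply $\psi_{n+1}$ is not true, by (V2). By (V1) it has an objection that is not false, so she can continue.
\end{proof}

\begin{Lemma}\label{lem:val}
If $\sigma$ is a winning strategy for Closed on $G$, then some valuation is definable over $(\M,\sigma)$.
\end{Lemma}

\begin{proof}
Call a sentence false if Closed does not play it in any position consistent with $\sigma$. Call a sentence true if all its objections are false. Then (V1) holds by definition.

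For (V2), suppose $\varphi$ is not false, and let $\psi$ be an objection to it. Take a position consistent with $\sigma$ in which Closed has just played $\varphi$, and let Open reply $\psi$. Then $\sigma$ plays an objection to $\psi$, and this objection is not false. So $\psi$ is not true.

Finally, if $\varphi$ is true, then $\neg\varphi$ is false by (V2). So $\sigma$ answers the opening move $\varphi$ with $\varphi$, and $\varphi$ is not false.
\end{proof}

By Lemmas~\ref{lem:least} and~\ref{lem:wins}, Closed has a winning strategy. Suppose she has one $\sigma\in\C$, and let $v$ be the valuation of Lemma~\ref{lem:val}. By Lemma~\ref{lem:comp}, the set
\[
R=\{e\mid e\text{ is a code and }e[e]\text{ is not true in }v\}
\]
belongs to $\C$. Let $r$ be a total code naming $R$ in the least valuation. The sentence $r[r]$ is true or false in that valuation, and so has the same value in $v$. Therefore
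\[
r\in R\iff r[r]\text{ is true in }v\iff r\notin R,
\]
a contradiction.
\end{proof}

\begin{Corollary}\label{cor:sep}
If $M^\om\subseteq M$, then $(M,{\in},\C)$ satisfies clopen determinacy and does not satisfy open determinacy.
\end{Corollary}

\begin{proof}
All infinite plays belong to $M$, so the model is correct about which of its trees are wellfounded and which of its strategies are winning. Clopen determinacy thus follows from Theorem~\ref{thm:clopen}. The tree $G$ is in $\C$ by Lemma~\ref{lem:comp}. By Theorem~\ref{thm:open}, Closed has no winning strategy on $G$ in $\C$, and Open has none at all.
\end{proof}

\begin{Remark}
The two theorems hold just as well for $M=V_\om$. It is the hypothesis of the corollary that fails there, as Steel's theorem requires.
\end{Remark}

\section{Separations in typed theories}\label{sec:typed}

We take $\NBG$ to include Global Choice. Its models are written $(M,{\in},\C)$, with sets $M$ and classes $\C$. A class game is a game on a class tree of finite sequences of sets.

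\begin{Theorem}[Hachtman]\label{thm:NBG}
If $\ZF^-+{}$``there is an inaccessible cardinal'' has a wellfounded model, then some model of $\NBG$ satisfies clopen determinacy for class games but not open determinacy for class games.
\end{Theorem}

\begin{proof}
Let $N$ be a transitive model of $\ZF^-$ in which $\kappa$ is inaccessible. Replacing $N$ by $L^N$, we may assume $N\models V=L$. Work in $N$, and let $M=L_\kappa=V_\kappa$, with its canonical wellorder $<$.

By inaccessibility, $M\models\ZFC$, and every function from an element of $M$ into $M$ belongs to $M$. So $M^\om\subseteq M$, and Separation and Replacement hold in $M$ relative to arbitrary subsets of $M$. Lemma~\ref{lem:comp} gives Class Comprehension for $\C$, and ${<}\in\C$ gives Global Choice. Thus $(M,{\in},\C)\models\NBG$, and Corollary~\ref{cor:sep} applies. Satisfaction in this structure is absolute between $N$ and $V$, so it is the required model.
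\end{proof}

Like Hachtman's model, this one is transitive. It is also correct about the wellfoundedness of its class relations, since those it believes wellfounded have rank functions in $N$.

Changing $M$ gives the separations in higher order arithmetic.

\begin{Theorem}[$\ZFC$]\label{thm:types}
Let $\kappa$ be regular and uncountable, and let $X\subseteq H(\kappa)$ have the same cardinality as $H(\kappa)$. There is a family $\C$ of subsets of $H(\kappa)$, containing $X$ and closed under first order definability with parameters, such that $(H(\kappa),{\in},\C)$ satisfies clopen but not open determinacy for games on $X$.
\end{Theorem}

\begin{proof}
The set $M=H(\kappa)$ satisfies $\ZF^-$ and is closed under $\om$-sequences. Wellorder it, and include in $\M$ a bijection $f:M\to X$. By Lemma~\ref{lem:comp}, $f$ transfers trees and strategies in $\C$ between $M$ and $X$. Now apply Corollary~\ref{cor:sep}.
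\end{proof}

For any ordinal $\alpha$ we may take $X=V_{\om+\alpha+1}$ and $\kappa=|V_{\om+\alpha}|^+$, adding to $\M$ a coding of countable sequences from $X$ by elements of $X$. Let the types up to $X$ be full, and let the top type consist of the subsets of $X$ in $\C$. The resulting structure has Comprehension for all formulas without quantifiers of the top type, and separates the two principles for games on $X$. This covers $n$th order arithmetic for every $n\geq3$, as well as the transfinite orders considered in \cite{Ha}. Similarly, with $X=\om^\om$ and $\kappa=\om_1$, the functionals $\om^\om\to\om$ in $\C$ give a model of Schweber's $\mathsf{RCA}^3_0$ \cite{Sch} that contains all reals and separates the principles for games on reals.

Since Theorem~\ref{thm:clopen} holds for every valuation, we also obtain the separation in consistency strength.

\begin{Theorem}[Sato]\label{thm:con}
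$\NBG$ with open determinacy proves the consistency of $\NBG$ with clopen determinacy. Hence, if the latter theory is consistent, it has a model in which open determinacy fails.
\end{Theorem}

\begin{proof}
Argue in $\NBG$ with open determinacy. Take $M=V$ with a global wellorder $<$, so that $G$ is a class and valuations are pairs of classes. The proofs of Lemma~\ref{lem:comp} (as a scheme), Theorem~\ref{thm:clopen} and Lemma~\ref{lem:val} go through as written. Lemma~\ref{lem:least} is available only for sets of sentences.

Let $\tau$ be a strategy for Open on $G$. As in \cite{GH}, we defeat it by playing inside a set. Closing off in $\om$ steps, find a set $A$ of sentences that is closed under negation and contains every sentence played by $\tau$ at a position in $A^{<\om}$. The proofs of Lemmas~\ref{lem:least} and~\ref{lem:wins} apply to the objection relation restricted to $A$. They give Closed a way of playing in $A$ that never leaves her without a move, as long as Open plays in $A$. The legal moves of $\tau$ do stay in $A$, so $\tau$ is not winning.

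Hence Closed has a winning strategy, and Lemma~\ref{lem:val} yields a valuation $v$. The classes named by its total codes satisfy Class Comprehension and clopen determinacy, and they include $<$. The other axioms of $\NBG$ are inherited. With total codes standing for classes, this is a first order interpretation of $\NBG$ with clopen determinacy in $(V,{\in},{<},v)$. That theory is finitely axiomatizable, so the Reflection Theorem gives it a set model. The last assertion follows from G\"odel's second incompleteness theorem and the completeness theorem.
\end{proof}

\section{On the models $L_\theta$}\label{sec:theta}

We return to $\ZFC$ and show that the separation in Hachtman's own models also follows from Theorem~\ref{thm:open}. The point is that their classes all belong to $\C$.

Recall from \cite{Mo} that a formula $\varphi(p,Z)$ over $(M,{\in})$, with parameters and with $Z$ occurring only positively, defines stages $I^\alpha_\varphi=\{p\mid\varphi(p,I^{<\alpha}_\varphi)\}$, where $I^{<\alpha}_\varphi=\bigcup_{\beta<\alpha}I^\beta_\varphi$. Let $|p|_\varphi$ be the least $\alpha$ with $p\in I^\alpha_\varphi$, or $\infty$ if there is none. A set is \emph{inductive} if it has the form $\{a\mid|\la c,a\ra|_\varphi<\infty\}$, and \emph{hyperelementary} if both it and its complement in $M$ are inductive. We use the following published result.

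\begin{Theorem}[Barwise, Gandy, Moschovakis \cite{BGM}]\label{thm:BGM}
Let $M$ be a nonempty transitive set closed under pairing. A subset of $M$ is hyperelementary over $(M,{\in})$ if and only if it belongs to the least admissible set having $M$ as an element.
\end{Theorem}

The next lemma is the usual stage comparison argument (cf.\ \cite{Mo}).

\begin{Lemma}\label{lem:hyp}
Every hyperelementary subset of $M$ belongs to $\C$.
\end{Lemma}

\begin{proof}
Suppose a formula $\eta(u)$ is substituted for $Z(u)$ in a positive formula $\varphi(p,Z)$. By the rules and induction, the result is true if $\varphi(p,\{u\mid\eta(u)\text{ is true}\})$ holds, and false if $\varphi(p,\{u\mid\eta(u)\text{ is not false}\})$ fails.

Let $X$ be given by $\varphi,c$ and its complement by $\chi,d$. Let $k$ be the code saying that $x$ is a pair $\la p,q\ra$ with
\[
\varphi\bigl(p,\{p'\mid\neg\chi(q,\{q'\mid\neg\Sat(y,\la p',q'\ra)\})\}\bigr).
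\]
Write $\alpha=|p|_\varphi$ and $\beta=|q|_\chi$, and suppose $\min(\alpha,\beta)<\infty$. We show by induction on this minimum that $k[\la p,q\ra]$ is true if $\alpha\leq\beta$ and false if $\beta<\alpha$.

Suppose $\alpha\leq\beta$, and let $|p'|_\varphi=\gamma<\alpha$. Then $k[\la p',q'\ra]$ is true for all $q'\notin I^{<\gamma}_\chi$. Since $\chi(q,I_\chi^{<\gamma})$ fails, the inner $\chi$-sentence for $p'$ is false. As $\varphi(p,I^{<\alpha}_\varphi)$ holds, $k[\la p,q\ra]$ is true.

Suppose $\beta<\alpha$, and let $p'\notin I^{<\beta}_\varphi$. Then $k[\la p',q'\ra]$ is false for all $q'\in I^{<\beta}_\chi$, so the inner $\chi$-sentence for $p'$ is true. As $\varphi(p,I^{<\beta}_\varphi)$ fails, $k[\la p,q\ra]$ is false.

For each $a$, exactly one of $|\la c,a\ra|_\varphi$ and $|\la d,a\ra|_\chi$ is less than $\infty$. So $\Sat(k,\la\la c,x\ra,\la d,x\ra\ra)$ gives a total code naming $X$.
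\end{proof}

\begin{Theorem}[Hachtman]
Let $\psi$ be a $\Pi_1$ formula. Suppose $\theta$ is least such that $J_\theta$ has a largest cardinal $\kappa$ and satisfies: $\kappa$ is regular and uncountable, $\psi(\kappa)$ holds, and every wellfounded tree on $\kappa$ has a rank function. Then $J_\theta=L_\theta$ satisfies clopen but not open determinacy for games on $\kappa$.
\end{Theorem}

\begin{proof}
Let $M=L_\kappa$, with its canonical wellorder. By acceptability \cite{Je}, $M$ is the $H(\kappa)$ of $J_\theta$. Thus $M\models\ZF^-$, and $M$ contains every $\om$-sequence of its elements that lies in $J_\theta$. Also $J_\theta$ contains $G$ and a bijection between $M$ and $\kappa$, so we may consider games on $M$.

Let $\alpha$ be the least admissible ordinal above $\kappa$. We claim $\theta\leq\alpha$. Suppose instead that $\alpha<\theta$. Uncountable cardinals of $L_\alpha$ are admissible, so $\kappa$ is the largest cardinal of $L_\alpha=J_\alpha$. Regularity, uncountability and $\psi(\kappa)$ pass down from $J_\theta$. A tree on $\kappa$ that is wellfounded in $L_\alpha$ has no branch in $M$, hence none in $J_\theta$. It is therefore ranked in $J_\theta$ and really wellfounded, so it is ranked in the admissible set $L_\alpha$. This contradicts the minimality of $\theta$.

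By the claim, Theorem~\ref{thm:BGM} and Lemma~\ref{lem:hyp}, every subset of $M$ in $J_\theta$ belongs to $\C$. So Closed has no winning strategy on $G$ in $J_\theta$. A strategy that $J_\theta$ considers winning for Open has a ranked tree of plays and so is really winning, which Theorem~\ref{thm:open} also excludes. Thus open determinacy fails.

For the routine clopen half we follow \cite{Ha}. The sum of two ordinals of $J_\theta$ is the rank of the tree of descending sequences in their ordered sum, and this tree can be copied onto $\kappa$. So the ordinal $\om\cdot\theta$ is closed under addition. As it exceeds $\kappa$, we get $\om\cdot\theta=\theta$ and $J_\theta=L_\theta$. Now suppose a tree and its rank function belong to $J_\beta$, where $\beta<\theta$. By induction on $\xi$, the set of its losing positions of rank below $\xi$ is definable over $J_{\beta+\xi}$: at limits one takes the union of the earlier sets, which are characterized by the recursion they satisfy. Hence the set $\Lambda$ of all losing positions belongs to $J_\theta$, and so does the winning strategy defined from $\Lambda$ as in Theorem~\ref{thm:clopen}.
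\end{proof}

\end{document}
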